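\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sg}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\dist}{dist}

\title{Property (T) for subspaces and quotients of $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kazhdan's property (T), isometric representations, subspaces of $L^p$, change of density}
\subjclass[2020]{Primary: 22D55, 46B04. Secondary: 46E30, 46L52}

\begin{document}

\begin{abstract}
Bader, Furman, Gelander and Monod proved that Kazhdan's property (T) implies its Banach analogue $(T_X)$ for closed subspaces $X$ of $L^p$ when $p\neq 4,6,8,\dots$, and for quotients of $L^p$ when $p\neq \frac43,\frac65,\frac87,\dots$. We remove both restrictions. If $(Q,\kappa)$ is a Kazhdan pair for $G$ and $2\leq p<\infty$, we show that every isometric representation $\pi$ of $G$ on a closed subspace $X$ of $L^p$ satisfies
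$$
\dist(x,X^G)\leq \frac{\sqrt2\,p}{\kappa}\,\sup_{s\in Q}\|\pi(s)x-x\|,\qquad x\in X.
$$
The growth in $p$ is optimal. We also obtain property $(T_X)$ for all complex subspaces of noncommutative $L^4$-spaces.
\end{abstract}

\maketitle

\section{Introduction and main results}

Property (T) was introduced by Kazhdan \cite{Kaz} in the sixties as a rigidity property of unitary representations. Its systematic study on Banach spaces began forty years later, with the work of Bader, Furman, Gelander and Monod \cite{BFGM}. A \emph{representation} of a topological group $G$ on a Banach space $X$ will always be a strongly continuous action $\pi$ by linear isometries, and $X^G$ will denote its space of invariant vectors. The group has \emph{property $(T_X)$} if, for every such $\pi$, the representation induced on $X/X^G$ does not have almost invariant vectors.

We work with a quantitative form of this property. Given a nonempty set $Q\subset G$, let $k_X(G,Q)$ be the least constant $C$ such that
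\begin{equation}\label{gap}
\dist(x,X^G)\leq C\sup_{s\in Q}\|\pi(s)x-x\|
\end{equation}
for all representations $\pi$ on $X$ and all $x\in X$, with the value $\infty$ if no constant works. If $k_X(G,Q)<\infty$ for a compact set $Q$, then $G$ has $(T_X)$; see Lemma~\ref{hull}. We write $k_p(G,Q)$ for the supremum of $k_X(G,Q)$ over all closed subspaces $X$ of all real spaces $L^p(\mu)$. Thus $1/k_2(G,Q)$ is the usual Kazhdan constant, and $G$ has property (T) if and only if $k_2(G,Q)<\infty$ for some compact $Q$ (see \cite[Chapter 1]{BHV}).

The first main theorem of \cite{BFGM} contains the following statement.

\begin{theorem}[{\cite[Theorem A]{BFGM}}]\label{known}
A locally compact second countable group with property {\rm (T)} has property $(T_X)$ in each of the following cases.
\begin{enumerate}
\item[\rm (i)] $X=L^p(\mu)$ and $1\leq p<\infty$.
\item[\rm (ii)] $X$ is a closed subspace of $L^p(\mu)$, $1<p<\infty$ and $p\neq4,6,8,\dots$.
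\item[\rm (iii)] $X$ is a quotient of $L^p(\mu)$, $1<p<\infty$ and $p\neq\frac43,\frac65,\frac87,\dots$.
\end{enumerate}
Here $\mu$ is a $\sigma$-finite measure on a standard Borel space.
\end{theorem}

Item (i) is proved by conjugating the representation with the Mazur map. Items (ii) and (iii) are reduced to it by the extension theorem of Hardin \cite{Har}, which builds on work of Plotkin \cite{Plo} and Rudin \cite{Rud}. That theorem is false for $p=4,6,8,\dots$, since an isometry between subspaces then need only preserve the moments of order $p$. This is the origin of the excluded exponents.

Olivier \cite{Oli} later extended (i) to noncommutative $L^p$-spaces, $1<p<\infty$, but not to their subspaces. For higher rank simple groups and their lattices, the results of Oppenheim \cite{Opp} and of de Laat and de la Salle \cite{LaaSal} cover all uniformly convex spaces; they depend on the algebraic structure of those groups. For general Kazhdan groups, we are not aware of an earlier treatment of the exponents excluded in (ii) and (iii). Our main result settles all of them.

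\begin{theorem}\label{main}
Let $G$ be a topological group and let $Q\subset G$ satisfy $k_2(G,Q)<\infty$.
\begin{enumerate}
\item[\rm (i)] If $2\leq p<\infty$, then $k_p(G,Q)\leq\sqrt2\,p\,k_2(G,Q)$.
\item[\rm (ii)] If $1<p<2$, then $k_p(G,Q)\leq\big(4k_2(G,Q)\big)^{2/p}$.
\item[\rm (iii)] If $1<p<\infty$ and $X$ is a quotient of $L^p(\mu)$, then $k_X(G,Q)$ is bounded by a constant depending only on $p$ and $k_2(G,Q)$.
\end{enumerate}
Consequently, property {\rm (T)} implies $(T_X)$ for every closed subspace and every quotient $X$ of a real or complex $L^p$-space, for all $1<p<\infty$.
\end{theorem}

The proof does not extend the representation to a larger space. When $p$ is not a multiple of $4$, the norm of $X$ already determines the inner products between the images of the Mazur map, and the idea of \cite{BFGM} can be used directly. The essential case is $p=4,8,12,\dots$. There the norm determines the kernel $\int|y|^{p/2}|z|^{p/2}\,d\mu$, which does not distinguish $y$ from $-y$. We apply property (T) to this kernel to obtain a \emph{nonnegative} invariant vector $w$, and we use $w$ as a density. The seminorm of $L^{p/2}(w\,d\mu)$ is again invariant, and it nearly preserves the length of the almost invariant vector under consideration. We keep halving the exponent in this way until it is no longer a multiple of $4$.

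The losses in the successive steps form a geometric series. As a result, the bound in (i) has the right order for every infinite finitely generated Kazhdan group.

\begin{proposition}\label{sharp}
Let $G$ be an infinite discrete group generated by a symmetric set $Q$ with $d$ elements. Then
$$
k_p(G,Q)\geq\frac{1}{(2d)^{1/p}-1}.
$$
In particular, if $G$ has property {\rm (T)}, then $k_p(G,Q)$ is of exact order $p$ as $p\to\infty$.
\end{proposition}

Since no extension theorem is involved, the method also gives a noncommutative result. In that setting, the known analogue of the Plotkin--Rudin theorem \cite{Sal} concerns complete isometries and again excludes even exponents. The next statement assumes neither an extension nor any matricial structure. Representations on complex spaces are understood to be complex-linear.

\begin{proposition}\label{nc}
Let $\M$ be a von Neumann algebra with a normal faithful semifinite trace, and suppose $k_2(G,Q)<\infty$. Every closed complex subspace $X$ of $L^4(\M)$ satisfies
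$$
k_X(G,Q)\leq\sqrt6\,k_2(G,Q).
$$
Consequently, property {\rm (T)} implies $(T_X)$ for all closed complex subspaces of $L^4(\M)$ and all complex quotients of $L^{4/3}(\M)$.
\end{proposition}

\begin{remark}\rm
We do not decide whether (T) implies $(T_X)$ for all \emph{subspaces of quotients} of $L^p$, nor for subspaces of noncommutative $L^p$-spaces with $p\neq2,4$. In those cases we do not know a suitable positive definite kernel that is determined by the norm.
\end{remark}

\subsection*{Structure of the article}
Section~\ref{basic} contains the elementary properties of the constants $k_X(G,Q)$ and the proof of Proposition~\ref{sharp}. In Section~\ref{subspaces} we identify the invariant kernels, carry out the change of density and prove Theorem~\ref{main}. Proposition~\ref{nc} is proved in Section~\ref{section nc}. In Section~\ref{applications} we deduce a uniform ergodic theorem.

\subsection*{Notation}
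We put $\N=\{1,2,\dots\}$ and $1/p+1/p'=1$. For $t\in\R$ and $a>0$, we write $t\sg{a}=|t|^a\operatorname{sgn}t$. The pair $(G,Q)$ is fixed and we abbreviate $k_X=k_X(G,Q)$, $k_p=k_p(G,Q)$. Given a representation, we write $gx$ for $\pi(g)x$ and
$$
\delta(x)=\sup_{s\in Q}\|sx-x\|,\qquad K(x)=\overline{\operatorname{conv}}\{gx:g\in G\}.
$$

\section{Basic properties of $k_X(G,Q)$}\label{basic}

The arguments in this section are standard; compare \cite[Section 2]{BFGM} and \cite{BHV}. We include them in the form that we need.

\subsection{Convex hulls of orbits}

\begin{lemma}\label{hull}
Consider a representation of $G$ on a uniformly convex space $X$.
\begin{enumerate}
\item[\rm (i)] Each $K(x)$ contains an invariant vector $x_0$. If $X$ is a Hilbert space, then $x_0$ is the orthogonal projection of $x$ onto $X^G$.
\item[\rm (ii)] If $C\delta(x)\geq1$ for every unit vector $x$ with $0\in K(x)$, then \eqref{gap} holds.
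\item[\rm (iii)] If \eqref{gap} holds, then $\dist(x,X^G)\leq2C\sup_{s\in Q}\dist(sx-x,X^G)$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $K(x)$ is invariant and has a unique element $x_0$ of least norm, which is therefore invariant. In a Hilbert space, the orthogonal projection onto $X^G$ is constant on $K(x)$, so it sends $x$ to $x_0$. This proves (i).

For (ii), observe that $0\in K(x-x_0)$ and $\delta(x-x_0)=\delta(x)$. By homogeneity, $\|x-x_0\|\leq C\delta(x)$.

For (iii), let $y=sx-x$ and $z\in X^G$. The averages $\frac1n\sum_{j=0}^{n-1}s^j(y-z)$ converge to $-z$. Hence $\|z\|\leq\|y-z\|$, and $\|y\|\leq2\|y-z\|$.
\end{proof}

\subsection{Duality and complex scalars}

\begin{lemma}\label{duality}
Suppose that $X$ and $X^*$ are uniformly convex and $k_{X^*}\leq C$, with $1\leq C<\infty$. Let $\gamma>0$ be the modulus of convexity of $X^*$ at $1/(3C)$. Then $k_X\leq1/(2\gamma)$.
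\end{lemma}

\begin{proof}
Given a representation on $X$, let $G$ act on $X^*$ by $(g\xi)(y)=\xi(g^{-1}y)$. This action is isometric and weakly continuous. It is then strongly continuous, because $X^*$ is uniformly convex.

After subtracting a nearest invariant vector and normalizing, it suffices to consider $x$ with $\|x\|=\dist(x,X^G)=1$. Choose $\xi\in X^*$ vanishing on $X^G$, with $\|\xi\|=\xi(x)=1$. Every invariant functional $\eta$ is constant on $K(x)$, so $(\xi-\eta)(x-x_0)=1$. As $\|x-x_0\|\leq2$, we get $\dist(\xi,(X^*)^G)\geq1/2$. Hence $\|s\xi-\xi\|\geq1/(3C)$ for some $s\in Q$, and $\|\xi+s\xi\|\leq2-2\gamma$. Evaluating at $x$ gives $\operatorname{Re}\xi(s^{-1}x)\leq1-2\gamma$. Therefore $\|sx-x\|=\|x-s^{-1}x\|\geq2\gamma$.
\end{proof}

\begin{remark}\label{complex}\rm
Complex scalars are handled by the Gaussian linearization of Marcinkiewicz and Zygmund \cite{MarZyg}. If $\gamma_1,\gamma_2$ are independent standard Gaussian variables, then
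$$
f\longmapsto\|\gamma_1\|_p^{-1}\big(\gamma_1\operatorname{Re}f+\gamma_2\operatorname{Im}f\big)
$$
is a real-linear isometry of complex $L^p(\mu)$ into a real $L^p$-space. Thus $k_X\leq k_p$ also for closed subspaces $X$ of complex $L^p$-spaces.
\end{remark}

\subsection{Invariant kernels}
Property (T) will be used only through the following lemma.

\begin{lemma}\label{kernel}
Assume $k_2<\infty$ and consider a representation on $X$. Let $S$ be a continuous map from $X$ to a real Hilbert space such that
$$
\langle S(gy),S(gz)\rangle=\langle S(y),S(z)\rangle,\qquad g\in G,\ y,z\in X.
$$
Fix $x\in X$ and put $e=\sup_{s\in Q}\|S(sx)-S(x)\|$. There is a vector $w$ in the closed convex hull of $\{S(gx):g\in G\}$ such that:
\begin{enumerate}
\item[\rm (i)] $\langle w,S(gy)\rangle=\langle w,S(y)\rangle$ for all $g\in G$ and $y\in X$;
\item[\rm (ii)] $\langle w,S(x)\rangle\geq\|S(x)\|^2-k_2^2e^2$.
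\end{enumerate}
Moreover,
\begin{equation}\label{whole orbit}
\|S(gx)-S(x)\|\leq2k_2e\qquad\text{for all }g\in G.
\end{equation}
\end{lemma}

\begin{proof}
Let $H$ be the closed linear span of $S(X)$. By the hypothesis, the formula $\sigma(g)S(y)=S(gy)$ defines an orthogonal representation on $H$. It is strongly continuous on the total set $S(X)$, hence on $H$.

Let $w$ be the orthogonal projection of $S(x)$ onto $H^G$. It lies in the stated convex hull by Lemma~\ref{hull}(i), and (i) follows from its invariance. By the definition of $k_2$, we have $\|S(x)-w\|\leq k_2e$. This gives (ii), since
$$
\langle w,S(x)\rangle=\|w\|^2=\|S(x)\|^2-\|S(x)-w\|^2.
$$
It also gives \eqref{whole orbit}, because $\|S(gx)-w\|=\|S(x)-w\|$.
\end{proof}

\subsection{A lower bound}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Let $|g|$ be the word length and put $x(g)=(2d)^{-|g|/p}$. There are at most $d^n$ elements of length $n$, so $x\in\ell^p(G)$. For $s\in Q$ we have
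$$
|x(s^{-1}g)-x(g)|\leq\big((2d)^{1/p}-1\big)x(g).
$$
Thus $\delta(x)\leq((2d)^{1/p}-1)\|x\|$ in the left regular representation. As $G$ is infinite, this representation has no nonzero invariant vector, and the lower bound follows. The matching upper bound is Theorem~\ref{main}(i).
\end{proof}

\section{Subspaces of $L^p$}\label{subspaces}

In this section $k_2<\infty$, $X$ is a closed subspace of a real space $L^p(\mu)$, and a representation of $G$ on $X$ is fixed. An unadorned norm $\|\cdot\|$ is that of $X$.

Let $1<q<\infty$ and let $\nu$ be a positive measure, absolutely continuous with respect to $\mu$. We call the pair $(\nu,q)$ \emph{admissible} if
\begin{equation}\label{admissible}
\|gy\|_{L^q(\nu)}=\|y\|_{L^q(\nu)}\leq\|y\|,\qquad g\in G,\ y\in X.
\end{equation}
The pair $(\mu,p)$ is admissible.

\subsection{Kernels determined by the norm}
For an admissible pair, define $S_q\colon X\to L^2(\nu)$ by
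$$
S_q(y)=
\begin{cases}
|y|^{q/2}&\text{if }q\in4\N,\\
y\sg{q/2}&\text{otherwise.}
\end{cases}
$$
When $q$ is not an even integer, item (i) below is a special case of the Plotkin--Rudin theorem. When $q$ is even, the kernel is the classical catalecticant of a sum of $q$-th powers (see \cite{Rez}).

\begin{lemma}\label{powers}
Let $(\nu,q)$ be admissible.
\begin{enumerate}
\item[\rm (i)] $\langle S_q(gy),S_q(gz)\rangle=\langle S_q(y),S_q(z)\rangle$ for all $g\in G$ and $y,z\in X$.
\item[\rm (ii)] The map $S_q$ is continuous, and for $y,z$ in the unit ball of $X$,
$$
\|S_q(y)-S_q(z)\|_{L^2(\nu)}\leq
\begin{cases}
\frac q2\,\|y-z\|&\text{if }q\geq2,\\[2pt]
\sqrt2\,\|y-z\|^{q/2}&\text{if }1<q<2.
\end{cases}
$$
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), it is enough to show that $\langle S_q(y),S_q(z)\rangle$ is determined by the numbers $\|ay+bz\|_{L^q(\nu)}$, $a,b\in\R$.

Suppose first that $q=2n$ is an even integer. Then $S_q(y)=y^n$, whatever the parity of $n$. The coefficient of $t^n$ in the polynomial $t\mapsto\int(y+tz)^{2n}\,d\nu$ is $\binom{2n}{n}\int y^nz^n\,d\nu$, which proves the claim.

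Suppose now that $q$ is not an even integer. Write $(y,z)=r(\cos\theta,\sin\theta)$ pointwise, and let $m$ be the image of the finite measure $r^q\nu$ under $\theta$, taken modulo $\pi$. Then
$$
\|y\cos t+z\sin t\|_{L^q(\nu)}^q=\int|\cos(t-\theta)|^q\,dm(\theta).
$$
The Fourier coefficients
$$
\frac1\pi\int_0^\pi|\cos\theta|^qe^{-2ij\theta}\,d\theta
=\frac{\Gamma(q+1)}{2^q\,\Gamma(1+\frac q2+j)\,\Gamma(1+\frac q2-j)},\qquad j\in\mathbb Z,
$$
are all nonzero, since $q/2$ is not an integer. Hence the norms determine $m$. They therefore determine
$$
\langle S_q(y),S_q(z)\rangle=\int(\cos\theta\sin\theta)\sg{q/2}\,dm(\theta).
$$

For (ii) with $q\geq2$, put $u_t=(1-t)z+ty$. Pointwise,
$$
|S_q(y)-S_q(z)|\leq\frac q2\int_0^1|u_t|^{q/2-1}|y-z|\,dt.
$$
Since $\|u_t\|_{L^q(\nu)}\leq1$, the estimate follows from the inequalities of Minkowski and H\"older and from \eqref{admissible}. For $q<2$, integrate the elementary inequality $|a\sg{q/2}-b\sg{q/2}|^2\leq2^{2-q}|a-b|^q$. Continuity on all of $X$ follows by homogeneity.
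\end{proof}

\subsection{The case $q\in4\N$: halving the exponent}
The next lemma is the main step.

\begin{lemma}\label{halving}
Let $(\nu,q)$ be admissible, with $q\in4\N$, and let $\|x\|=1$. There is an admissible pair $(\tilde\nu,q/2)$ such that
$$
\int|x|^{q/2}\,d\tilde\nu\geq\int|x|^q\,d\nu-\frac{q^2}{4}\,k_2^2\,\delta(x)^2.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{powers}, we may apply Lemma~\ref{kernel} to $S_q(y)=|y|^{q/2}$, with $e\leq\frac q2\delta(x)$. The resulting $w\in L^2(\nu)$ is a limit of convex combinations of the functions $|gx|^{q/2}$. Hence
$$
w\geq0\qquad\text{and}\qquad\|w\|_{L^2(\nu)}\leq1.
$$
Define the positive measure $d\tilde\nu=w\,d\nu$. For every $y\in X$,
$$
\int|y|^{q/2}\,d\tilde\nu=\langle w,S_q(y)\rangle\leq\|y\|_{L^q(\nu)}^{q/2}\leq\|y\|^{q/2}.
$$
By Lemma~\ref{kernel}(i), the left-hand side is unchanged when $y$ is replaced by $gy$. Thus $(\tilde\nu,q/2)$ is admissible. The stated inequality is Lemma~\ref{kernel}(ii).
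\end{proof}

Note that $\tilde\nu$ depends on $x$ and that the new seminorm may vanish on a large subspace of $X$. Neither fact matters in what follows.

\subsection{The case $q\notin4\N$: separating the orbit from zero}

\begin{lemma}\label{last step}
Let $(\nu,q)$ be admissible, with $q\notin4\N$. If $\|x\|=1$ and $0\in K(x)$, then
$$
\int|x|^q\,d\nu\leq
\begin{cases}
2q^2k_2^2\,\delta(x)^2&\text{if }q\geq2,\\
16k_2^2\,\delta(x)^q&\text{if }1<q<2.
\end{cases}
$$
\end{lemma}

\begin{proof}
We first check that, for all $a,b\in\R$,
\begin{equation}\label{scalar}
B(a,b):=\frac{|a|^q}{q}+\frac{|b|^q}{q'}-a\,b\sg{q-1}\leq2\big(a\sg{q/2}-b\sg{q/2}\big)^2.
\end{equation}
If $ab\leq0$, Young's inequality gives
$$
B(a,b)\leq2\big(|a|^q+|b|^q\big)\leq2\big(|a|^{q/2}+|b|^{q/2}\big)^2.
$$
Otherwise we may assume $a,b>0$. Since $B(b,a)\geq0$, the inequality between the arithmetic and geometric means gives
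$$
B(a,b)\leq B(a,b)+B(b,a)=a^q+b^q-ab^{q-1}-ba^{q-1}\leq\big(a^{q/2}-b^{q/2}\big)^2.
$$

Now put $\ell(y)=\int y\,x\sg{q-1}\,d\nu$. By H\"older's inequality and \eqref{admissible}, $\ell$ is a continuous linear functional on $X$. Integrate \eqref{scalar} with $a=gx$ and $b=x$. Using $\|gx\|_{L^q(\nu)}=\|x\|_{L^q(\nu)}$ and then \eqref{whole orbit}, we obtain
$$
\int|x|^q\,d\nu-\ell(gx)\leq2\|S_q(gx)-S_q(x)\|_{L^2(\nu)}^2\leq8k_2^2e^2
$$
for every $g\in G$, where $e=\sup_{s\in Q}\|S_q(sx)-S_q(x)\|_{L^2(\nu)}$. By linearity and continuity,
$$
\int|x|^q\,d\nu-\ell(y)\leq8k_2^2e^2\qquad\text{for all }y\in K(x).
$$
Take $y=0$ and estimate $e$ by Lemma~\ref{powers}(ii).
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
For (i) and (ii) we use Lemma~\ref{hull}(ii). Let $x\in X$ be a unit vector with $0\in K(x)$.

Suppose $p\geq2$. Put $q_j=p/2^j$ and let $m\geq0$ be the least integer with $q_m\notin4\N$; then $q_m\geq2$. Starting from $(\nu_0,q_0)=(\mu,p)$, apply Lemma~\ref{halving} $m$ times, always with the same vector $x$. We obtain an admissible pair $(\nu_m,q_m)$ with
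$$
\int|x|^{q_m}\,d\nu_m\geq1-p^2k_2^2\,\delta(x)^2\sum_{j=1}^m4^{-j}.
$$
By Lemma~\ref{last step}, the left-hand side is at most $2\cdot4^{-m}p^2k_2^2\,\delta(x)^2$. Hence
$$
1\leq p^2k_2^2\,\delta(x)^2\Big(\sum_{j=1}^m4^{-j}+2\cdot4^{-m}\Big)\leq2p^2k_2^2\,\delta(x)^2,
$$
which proves (i).

If $1<p<2$, Lemma~\ref{last step} applies directly to $(\mu,p)$. It gives $1\leq16k_2^2\,\delta(x)^p$, which proves (ii).

If $X$ is a quotient of $L^p(\mu)$, then $X$ is uniformly convex and $X^*$ is a closed subspace of $L^{p'}(\mu)$. So (iii) follows from (i), (ii) and Lemma~\ref{duality}. The complex case follows from Remark~\ref{complex}, and the assertion about $(T_X)$ from Lemma~\ref{hull}(iii).
\end{proof}

\section{Proof of Proposition~\ref{nc}}\label{section nc}

Let $\tau$ be the trace of $\M$. We use H\"older's inequality in the spaces $L^p(\M)$, their duality and their uniform convexity for $1<p<\infty$ (see \cite{PisXu}). The single density of Lemma~\ref{halving} is now replaced by a pair of positive operators.

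\begin{proof}[Proof of Proposition~\ref{nc}]
Let $H$ be the real Hilbert space of pairs of self-adjoint elements of $L^2(\M)$, and define
$$
S\colon X\to H,\qquad S(y)=\tfrac1{\sqrt2}\,(y^*y,\;yy^*).
$$
Then $\|S(y)\|=\|y\|^2$. By H\"older's inequality, $\|S(y)-S(z)\|\leq2\|y-z\|$ on the unit ball. Expanding the square of $(y+e^{i\theta}z)^*(y+e^{i\theta}z)$ and averaging, we find
\begin{align*}
\frac1{2\pi}\int_0^{2\pi}\|y+e^{i\theta}z\|^4\,d\theta
&=\tau\big((y^*y+z^*z)^2\big)+2\tau(y^*zz^*y)\\
&=\|y\|^4+\|z\|^4+4\langle S(y),S(z)\rangle.
\end{align*}
Thus every complex-linear isometry of $X$ preserves $\langle S(y),S(z)\rangle$.

Fix a representation on $X$ and a unit vector $x$ with $0\in K(x)$. Lemma~\ref{kernel} provides $w=(w_1,w_2)$, with $w_1,w_2\geq0$ and $\|w\|\leq1$, such that $y\mapsto\langle w,S(y)\rangle$ is invariant. This is the quadratic form of the positive semidefinite symmetric real-bilinear form
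$$
[y,z]=\tfrac1{\sqrt2}\operatorname{Re}\tau\big(w_1z^*y+w_2yz^*\big).
$$
Consequently $[\cdot,\cdot]$ is invariant, and
\begin{equation}\label{nc form}
[y,y]\leq\|y\|^2\quad(y\in X),\qquad[x,x]\geq1-4k_2^2\,\delta(x)^2.
\end{equation}

Apply Lemma~\ref{kernel} once more, now to the canonical map of $X$ into its Hausdorff completion for $[\cdot,\cdot]$. By \eqref{whole orbit}, $[gx-x,gx-x]\leq4k_2^2\,\delta(x)^2$ for every $g\in G$. Together with \eqref{nc form}, this gives
$$
[gx,x]=[x,x]-\tfrac12[gx-x,gx-x]\geq1-6k_2^2\,\delta(x)^2.
$$
The functional $[\cdot,x]$ is continuous and $0\in K(x)$, so $1\leq6k_2^2\,\delta(x)^2$. Lemma~\ref{hull}(ii) now gives $k_X\leq\sqrt6\,k_2$. The remaining assertions follow from Lemma~\ref{duality} and Lemma~\ref{hull}(iii).
\end{proof}

\section{An application}\label{applications}

Dru\c tu and Nowak \cite{DruNow} showed that a uniform spectral gap on uniformly convex spaces forces Markov averages to converge exponentially in operator norm. With Theorem~\ref{main}, their argument applies to subspaces and quotients of $L^p$ for every $1<p<\infty$. We state the discrete case.

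\begin{corollary}
Let $G$ be a discrete group with property {\rm (T)}, let $Q$ be a finite generating set, and let $1<p<\infty$. There is $\lambda=\lambda(G,Q,p)<1$ with the following property. For every representation $\pi$ on a closed subspace or a quotient $X$ of an $L^p$-space, there is a contractive projection $P$ onto $X^G$ such that
$$
\Big\|\Big(\frac1{|Q|}\sum_{s\in Q}\frac{I+\pi(s)}2\Big)^n-P\Big\|\leq2\lambda^n,\qquad n\in\N.
$$
\end{corollary}

\begin{proof}
A finite generating set of a Kazhdan group satisfies $k_2<\infty$ \cite[Section 1.3]{BHV}. By Theorem~\ref{main}, $k_X\leq C$ for some $C\geq1$ depending only on $G$, $Q$ and $p$.

Let $X_0$ be the common kernel of the invariant functionals. Since $X$ is smooth, the norming functional of a nonzero invariant vector is invariant. Hence $X_0\cap X^G=\{0\}$. With $x_0$ as in Lemma~\ref{hull}, we have $x-x_0\in X_0$ and $\|x_0\|\leq\|x\|$. Thus $X=X^G\oplus X_0$, both summands are invariant, and $Px=x_0$ is a contractive linear projection.

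A unit vector $y\in X_0$ has $\dist(y,X^G)\geq1/2$, because $\|I-P\|\leq2$. So $\|sy-y\|\geq1/(2C)$ for some $s\in Q$. The modulus of convexity of $X$ is at least that of $L^p$, and therefore $\|(y+sy)/2\|\leq1-\gamma$ with $\gamma=\gamma(p,C)>0$. The averaging operator thus has norm at most $\lambda=1-\gamma/|Q|$ on $X_0$. It is the identity on $X^G$, and the estimate follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFGM} U. Bader, A. Furman, T. Gelander and N. Monod, \emph{Property (T) and rigidity for actions on Banach spaces}, Acta Math. 198 (2007), 57--105.

\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.

\bibitem{DruNow} C. Dru\c tu and P. W. Nowak, \emph{Kazhdan projections, random walks and ergodic theorems}, J. Reine Angew. Math. 754 (2019), 49--86.

\bibitem{Har} C. D. Hardin, Jr., \emph{Isometries on subspaces of $L^p$}, Indiana Univ. Math. J. 30 (1981), 449--465.

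\bibitem{Kaz} D. A. Kazhdan, \emph{Connection of the dual space of a group with the structure of its closed subgroups}, Funct. Anal. Appl. 1 (1967), 63--65.

\bibitem{LaaSal} T. de Laat and M. de la Salle, \emph{Actions of higher rank groups on uniformly convex Banach spaces}, arXiv:2303.01405.

\bibitem{MarZyg} J. Marcinkiewicz and A. Zygmund, \emph{Quelques in\'egalit\'es pour les op\'erations lin\'eaires}, Fund. Math. 32 (1939), 115--121.

\bibitem{Oli} B. Olivier, \emph{Kazhdan's property (T) with respect to non-commutative $L_p$-spaces}, Proc. Amer. Math. Soc. 140 (2012), 4259--4269.

\bibitem{Opp} I. Oppenheim, \emph{Banach property (T) for $\mathrm{SL}_n(\mathbb Z)$ and its applications}, Invent. Math. 234 (2023), 893--930.

\bibitem{PisXu} G. Pisier and Q. Xu, \emph{Non-commutative $L^p$-spaces}, Handbook of the Geometry of Banach Spaces, Vol. 2, North-Holland, 2003, 1459--1517.

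\bibitem{Plo} A. I. Plotkin, \emph{Continuation of $L^p$-isometries}, J. Soviet Math. 2 (1974), 143--165.

\bibitem{Rez} B. Reznick, \emph{Sums of even powers of real linear forms}, Mem. Amer. Math. Soc. 96 (1992), no. 463.

\bibitem{Rud} W. Rudin, \emph{$L^p$-isometries and equimeasurability}, Indiana Univ. Math. J. 25 (1976), 215--228.

\bibitem{Sal} M. de la Salle, \emph{Complete isometries between subspaces of noncommutative $L_p$-spaces}, J. Operator Theory 64 (2010), 265--298.

\end{thebibliography}

\end{document}
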